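# SAT Backdoors Beyond Detection: Depth and Treewidth into q-Horn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backdoor depth measures how many variables must be assigned, in parallel over connected components, to move a CNF formula into a tractable class. Dreier, Ordyniak, and Szeider showed that SAT is fixed-parameter tractable parameterized by backdoor depth into Horn, dual Horn, or Krom formulas. They proposed the unions of these classes as further targets and, most generally, the class of q-Horn formulas.

We prove that SAT can be solved in time $2^{2^{O(d^3)}}\|F\|^{O(1)}$, where $d$ is the backdoor depth of $F$ into q-Horn. Our algorithm does not construct a backdoor. Unless FPT = W[1], no fixed-parameter algorithm can, even approximately. Instead, we use Brouwer's fixed-point theorem to show that an unsatisfiable formula of small depth contains an obstruction whose variables lie on a few chains of implications. We then handle these chains by binary search.

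Finally, we extend the algorithm to a parameter that dominates both backdoor depth and backdoor treewidth into q-Horn.

## 1 Introduction

The satisfiability problem for CNF formulas (SAT) is NP-complete, but several large classes of formulas can be solved in polynomial time. Backdoors, named by Williams, Gomes, and Selman [22], carry this tractability over to formulas that are close to such a class. A (strong) *backdoor* of a formula $F$ into a class $\mathcal C$ is a set $B$ of variables such that $F[\tau]\in\mathcal C$ for every assignment $\tau$ to $B$. SAT is fixed-parameter tractable (FPT) parameterized by the size of a smallest backdoor into Horn, dual Horn, or Krom formulas [20].

Two refinements allow backdoors of unbounded size. *Backdoor treewidth* [11] asks that the backdoor variables interact in a tree-like way. *Backdoor depth*, introduced by Mählmann, Siebertz, and Vigny [19], lets every branch and every connected component use its own variables:

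$$
\mathrm{depth}_{\mathcal C}(F)=
\begin{cases}
0 & \text{if } F\in\mathcal C,\\
1+\min_{x\in \mathrm{var}(F)}\max_{\epsilon\in\{0,1\}}\mathrm{depth}_{\mathcal C}(F[x=\epsilon]) & \text{if } F\notin\mathcal C \text{ is connected},\\
\max\{\mathrm{depth}_{\mathcal C}(F') : F' \text{ a component of } F\} & \text{otherwise.}
\end{cases}
\tag{1}
$$

Mählmann et al. treated the class of variable-free formulas. Dreier, Ordyniak, and Szeider [9] solved SAT in time $2^{2^{2^{O(d)}}}\|F\|$ for depth $d$ into Horn, dual Horn, or Krom, and later extended their approach to constraint satisfaction [10]. They left open the heterogeneous and scattered unions of these classes. As the most general target they named the *q-Horn* formulas [3], which contain all these unions and all renamable Horn formulas.

These targets meet an obstacle. The algorithms for Horn and Krom first construct a backdoor, exactly or approximately. But detecting a small backdoor is W[2]-hard for the union of Horn and dual Horn [13], for renamable Horn [15], and for q-Horn [14]. The published positive results for q-Horn concern the size of the more restrictive *deletion* backdoors [14, 21]. Recent work on forests and bounded treewidth [2, 8] concerns other base classes; see [17] for a survey.

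Gaspers and Szeider [15] point to a possible way around hard detection problems. A *permissive* algorithm must either decide satisfiability or correctly report that the parameter is large, but it need not produce a backdoor.

### New Results

We give such an algorithm for backdoor depth into q-Horn.

**Main Result 1 (Theorem 19).** *SAT can be solved in time $2^{2^{O(d^3)}}\|F\|^{O(1)}$, where $d$ is the backdoor depth of $F$ into q-Horn. Neither $d$ nor a backdoor has to be given.*

This settles the parameterized complexity of SAT for all the extensions proposed in [9]. For Horn, dual Horn, and Krom, it also lowers the dependence on $d$ from triple to double exponential, although our running time is polynomial rather than linear in $\|F\|$. The permissive approach is necessary: unless FPT = W[1], backdoor depth into q-Horn has no FPT-approximation with any computable ratio (Proposition 26).

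Backdoor depth and backdoor treewidth into Horn or Krom are incomparable [9]. We can combine the two measures. Let $\mathrm{hyb}(F)$ be the least $k$ such that $F$ has backdoor treewidth at most $k$ into the class of formulas of q-Horn backdoor depth at most $k$.

**Main Result 2 (Theorem 24).** *SAT is FPT parameterized by $\mathrm{hyb}(F)$.*

This parameter strictly dominates backdoor size, backdoor depth, and backdoor treewidth into Horn, dual Horn, Krom, and their heterogeneous and scattered unions. It also strictly dominates deletion backdoor size into q-Horn (Proposition 25).

### Approach and Techniques

A small subformula that is not q-Horn need not tell us where the backdoor is. For example, two long clauses may contain many variables with opposite signs, and assigning any one of these variables removes one of the clauses. A family of such pairs encodes Hitting Set.

We avoid these obstructions by searching only for refutations. Our first ingredient is that an *unsatisfiable* formula of small depth contains, after simple preprocessing, an obstruction whose variables lie on a few implication chains. The proof uses Brouwer's theorem, but the obstruction is found by shortest-path computations. A chain may be long, and we cannot identify the backdoor variable on it. Binary search nevertheless lets us proceed as if we knew that variable.

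The variable obtained in this way may lie near the leaves of the unknown backdoor tree. Our second ingredient lets us move upwards. Given many obstructions, we connect them by a minimal set of clauses. Any variable that occurs often in this set must occur higher in the tree.

Our game is a variant of the splitter game of [9], and Lemma 5 is the joining step for the obstruction trees of [9, 19]. Lemma 1 is a form of the characterization of q-Horn by Boros, Hammer, and Sun [4]. The continuous map in Lemma 12 is built as in Browder's fixed-point theorem [5]. Lemma 16 adapts the folklore fact that a large connected graph has a vertex of large degree or a long induced path. For Main Result 2 we reduce to highly connected pieces, as Ganian et al. [11] do, using the decomposition of Cygan et al. [6] and Davis–Putnam elimination [7].

## 2 Preliminaries

### 2.1 Satisfiability

A *clause* is a set of literals without a complementary pair, and a *formula* is a finite set of clauses. A clause is *binary* if it has exactly two literals. Two clauses *clash* on a variable if they contain it with opposite signs. We write $|F|$ for the number of clauses of $F$ and $\|F\|$ for the length of its encoding.

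Assignments may be partial. The formula $F[\sigma]$ is obtained by deleting the clauses that $\sigma$ satisfies and deleting the false literals from the others. Clauses keep their identities under this operation, even if they become equal as sets. A *restriction* of $F$ is a formula $H[\sigma]$ with $H\subseteq F$.

Two clauses are *adjacent* if they share a variable. This defines connectivity and components of formulas. In particular, an empty clause is a component by itself.

### 2.2 Base classes

A *center* of $F$ is a map $\alpha$ from literals to $[0,1]$ such that $\alpha(l)+\alpha(\neg l)=1$ for every literal $l$ and

$$\sum_{l\in c}\alpha(\neg l)\le 1\qquad\text{for every } c\in F.$$

A formula is *q-Horn* if it has a center. The centers that give all variables the value $0$, $1$, or $1/2$ define the Horn, dual Horn, and Krom formulas, respectively. Integral centers define the renamable Horn formulas.

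The class q-Horn is closed under restrictions and variable-disjoint unions. Adding the inequalities of two clauses shows that a center of both is also a center of their resolvent.

The digraph $D(F)$ has the literals as vertices. It has an arc $l\to l'$, labeled $c$, whenever $\neg l$ and $l'$ are distinct literals of a clause $c\in F$. If $l\to l'$ is an arc, then so is $\neg l'\to\neg l$. Every center is nondecreasing along arcs. Paths may have length zero.

**Lemma 1** (cf. [4]).

*(a) $F$ is not q-Horn if and only if some clause contains three literals $l$ for which $D(F)$ has a path from $l$ to $\neg l$.*

*(b) Let $F$ be q-Horn, and let $R$ be a set of literals such that $D(F)$ has no path from $u$ to $\neg v$ for any $u,v\in R$. Then some center of $F$ equals $1$ on $R$.*

*Proof.* A path from $l$ to $\neg l$ gives $\alpha(\neg l)\ge 1/2$ for every center $\alpha$. So a q-Horn formula has no clause as in (a).

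Now assume that there is no such clause, and let $R$ be as in (b), possibly empty. The set of literals reachable from $R$ has no complementary pair, since paths from $u$ to $y$ and from $v$ to $\neg y$ give a path from $u$ to $\neg v$. Extend it to a maximal set $R^*$ that is closed under arcs and has no complementary pair. Let $\alpha$ be $1$ on $R^*$, $0$ on the negations of its members, and $1/2$ elsewhere.

Suppose $\alpha(l)=1/2$. Then $l$ does not reach $\neg v$ for any $v\in R^*$, as otherwise $v$ would reach $\neg l$. By maximality of $R^*$, the literal $l$ therefore reaches a complementary pair, and hence reaches $\neg l$. So every clause has at most two literals of value $1/2$. If a clause has a literal of value $0$, then its other literals lie in $R^*$. Thus $\alpha$ is a center. ∎

**Lemma 2** (cf. [1]). *Let $F$ consist of binary clauses, and let $D(F)$ be acyclic. Then there is a map $\pi$ on literals that strictly increases along arcs and satisfies $\pi(\neg l)=-\pi(l)$ and $0<|\pi(l)|<1/6$. In particular, $F$ is satisfiable.*

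*Proof.* Take a topological numbering $p$, and let $\pi(l)$ be a small positive multiple of $p(l)-p(\neg l)$. Making the literals with $\pi(l)>0$ true satisfies $F$. ∎

We call a formula *plainly unsatisfiable* if it is unsatisfiable and has a clause with at most one literal or an unsatisfiable set of binary clauses.

**Lemma 3.** *Every unsatisfiable q-Horn formula is plainly unsatisfiable.*

*Proof.* Suppose that every clause has at least two literals. Take a center $\alpha$ and make all literals with $\alpha(l)>1/2$ true. A clause that is not satisfied must be binary, with both literals of value $1/2$. These clauses are untouched by the assignment, so they form an unsatisfiable set. ∎

## 3 Backdoor Depth

From now on, $\mathrm{depth}(F)$ is the value (1) for the class q-Horn. We also use its description by trees [9].

A *component backdoor tree* of $F$ is a rooted tree whose nodes are labeled by formulas. The root is labeled $F$, and the leaves are labeled by q-Horn formulas. A *variable node* $t$ has a variable $\mathrm{var}(t)$ of its label, and its two children are obtained by assigning this variable. The children of a *component node* are the components of its label. Then $\mathrm{depth}(F)$ is the minimum, over all such trees, of the largest number of variable nodes on a root-to-leaf path.

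We write the label of a node $t$ as $C_t[\tau_t]$. Here $\tau_t$ is the assignment made on the path to $t$, and $C_t\subseteq F$ is the set of clauses still present at $t$.

**Lemma 4.** *If $F'$ is a restriction of $F$, then $\mathrm{depth}(F')\le\mathrm{depth}(F)$.*

*Proof.* Use induction on a tree for $F$. If the root is a leaf, then $F'$ is q-Horn. If it is a component node, then every component of $F'$ is a restriction of the label of a child. Suppose it branches on $x$. If $x\notin\mathrm{var}(F')$, then $F'$ is a restriction of the label of a child. Otherwise, branch on $x$ in $F'$ as well. ∎

**Lemma 5.** *Let $J$ be connected, let $H_1,H_2\subseteq J$, and let $\tau$ assign every variable common to $H_1$ and $H_2$. If $H_1[\tau]$ and $H_2[\tau]$ have depth at least $j\ge1$, then $\mathrm{depth}(J)\ge j+1$.*

*Proof.* The formula $J$ is not q-Horn. Let $x\in\mathrm{var}(J)$. If $\tau$ assigns $x$, then $H_1[\tau]$ is a restriction of $J[x=\tau(x)]$. Otherwise $x$ is missing from some $H_i$, and $H_i[\tau]$ is a restriction of $J[x=0]$. Apply Lemma 4 and (1). ∎

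**Definition 6.** A set $B$ of variables is a *refuting set* of $F$ if $F[\sigma]$ is plainly unsatisfiable for every assignment $\sigma$ whose domain contains $B$.

**Lemma 7.** *An unsatisfiable formula of depth at most $d$ has a refuting set of size at most $2^d-1$.*

*Proof.* Use induction on a tree. At a leaf, the empty set works by Lemma 3. At a component node, use a refuting set of an unsatisfiable component. At a variable node, take its variable together with refuting sets of its two children. ∎

## 4 Technical Overview

We describe our algorithm through a game. Unlike in [9], the positions are unsatisfiable formulas, and the splitter may use knowledge that the algorithm does not have.

A *chain* of a formula $J$ is a sequence $(y_1,\dots,y_m)$ of distinct literals over $\mathrm{var}(J)$ such that every model of $J$ satisfies $y_i\to y_{i+1}$ for all $i<m$. A single literal is a chain.

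**Definition 8.** A *splitter-algorithm* receives a connected formula $J$ and an internal state. It either *rejects* $J$, which it may do only if $J$ is unsatisfiable, or returns a list of *offers*. An offer consists of a chain of $J$ and a new state.

The *refutation game* on an unsatisfiable formula $F$ is played by a splitter and a connector. The connector chooses an unsatisfiable component of $F$ as the first position. The splitter wins as soon as the algorithm rejects the current position $J$. Otherwise a round is played:

1. The splitter chooses an offer and a variable $x$ on its chain. She loses if there is no offer.
2. The connector chooses an assignment $\theta$ to some variables of $J$, including $x$, and an unsatisfiable component of $J[\theta]$. This component is the next position, and the state of the offer is the next state.

The new state does not depend on $x$. This allows us to simulate the splitter without finding $x$.

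**Lemma 9.** *Suppose a splitter-algorithm makes at most $b\ge 1$ offers per call. There is a procedure that, given a formula $F$ with at most $n\ge1$ variables and an integer $r$, makes at most*

$$(r+1)\bigl(b(\log_2 n+4)\bigr)^r|F|$$

*calls, with polynomial overhead per call. It succeeds only if $F$ is unsatisfiable. It succeeds whenever $F$ is unsatisfiable and the splitter can win within $r$ rounds.*

*Proof.* We define $\mathrm{Test}(J,S,r)$ for a connected formula $J$ and a state $S$. The procedure runs Test on all components of $F$ and succeeds if one of these runs does.

Test succeeds if the algorithm rejects $J$. Otherwise it fails if $r=0$. If $r>0$, it considers each offer $((y_1,\dots,y_m),S')$ in turn.

Let $\theta_i^-$ make $y_1,\dots,y_i$ false, and let $\theta_i^+$ make $y_i,\dots,y_m$ true. Call such an assignment $\theta$ *refuted* if it is contradictory, or if $\mathrm{Test}(J',S',r-1)$ succeeds on some component $J'$ of $J[\theta]$. If $\theta_m^-$ is not refuted, skip the offer. Otherwise, use binary search to find an $i$ such that $\theta_i^-$ is refuted and either $i=1$ or $\theta_{i-1}^-$ is not refuted. Succeed if $\theta_i^+$ is refuted too. If no offer leads to success, fail.

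Every model of $J$ extends $\theta_i^-$ or $\theta_i^+$. So, by induction, success implies that $J$ is unsatisfiable.

Suppose that $J$ is unsatisfiable and that the splitter wins by choosing this offer and the variable of $y_h$. By induction, $\theta_i^-$ is refuted for all $i\ge h$, and $\theta_i^+$ is refuted for all $i\le h$. The search therefore returns some $i\le h$, and Test succeeds.

Since $m\le 2n$, we examine at most $\log_2 n+4$ assignments per offer. The components of each $J[\theta]$ have at most $|J|$ clauses in total. Hence the formulas at recursion level $i$ have at most $(b(\log_2n+4))^i|F|$ clauses in total, which gives the bound. ∎

It now suffices to design a splitter-algorithm with $r$ and $b$ bounded in terms of the depth $d$. The splitter will consult a component backdoor tree $T$ of depth $d$, which the algorithm never sees.

Section 5 computes a few chains, one of which contains the variable of a node of $T$. Section 6 takes many nodes whose labels contain subformulas of depth at least $j$, and produces one whose label contains a subformula of depth at least $j+1$. This cannot continue beyond $d$, so the splitter must eventually win.

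## 5 Chain Obstructions

**Definition 10.** A *chain obstruction* of order $p$ in $J$ consists of a set $H\subseteq J$, an assignment $\rho$ to some variables of $J$, and at most $p$ chains of $J$, such that:

- $\rho$ satisfies no clause of $H$;
- $H[\rho]$ is connected and not q-Horn;
- every variable of $H[\rho]$ occurs on one of the chains.

This section proves the following.

**Proposition 11.** *Given a formula $J$ and an integer $k\ge1$, in time polynomial in $\|J\|+k$ we can do one of the following: correctly report that $J$ is unsatisfiable, return a chain obstruction of order $O(k^4)$, or give up. We do not give up if $J$ has a refuting set of size at most $k$.*

Write $F_2$ for the set of binary clauses of $F$. We call $F$ *reduced* if every clause has at least two literals and $D(F_2)$ is acyclic. A clause is *short* if it has at most $2k+2$ literals, and *long* otherwise.

The next lemma shows that an obstruction needs only two long clauses, and that these have few clashes.

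**Lemma 12.** *Let $F$ be reduced, with a refuting set $B$ of size at most $k$. Then there are a set $S$ of at most $54k^3$ short clauses and a set $E$ of at most two long clauses such that $F_2\cup S\cup E$ is not q-Horn. If $|E|=2$, its clauses clash on at most $k+4$ variables.*

*Proof.* We may assume that $B\subseteq\mathrm{var}(F)$, and we regard centers as defined on all literals over $\mathrm{var}(F)$. We say that a set $S$ of clauses *forces* an inequality if the inequality holds for every center $\gamma$ of $F_2\cup S$.

**The polytope.** A triple $(u_1,u_2,u_3)$ of literals over $B$, with repetitions allowed, is *forbidden* if some set of at most six short clauses forces

$$\gamma(u_1)+\gamma(u_2)+\gamma(u_3)\le1.$$

Choose one such set for each forbidden triple, and let $S_0$ be their union. Then $|S_0|\le 6(2k)^3=48k^3$. Let $P$ be the set of centers of $F_2\cup S_0$. If $P$ is empty, we are done. So assume that $P$ is a nonempty compact convex set.

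Take $\pi$ from Lemma 2 for $F_2$, and put $\tilde\alpha=\alpha+\pi$ for $\alpha\in P$. Then $\tilde\alpha(l)+\tilde\alpha(\neg l)=1$, and $\tilde\alpha$ strictly increases along the arcs of $D(F_2)$.

An assignment $\tau\colon B\to\{0,1\}$ *fits* $\alpha$ if $\tilde\alpha(u)\ge1/2$ for every literal $u$ that $\tau$ makes true. Every $\alpha\in P$ has a fitting assignment, and

$$\alpha(u)>1/3\quad\text{whenever } u \text{ is true under an assignment that fits }\alpha. \tag{2}$$

**Two levels of propagation.** Let $L_0(\tau)$ be the set of literals reachable in $D(F_2)$ from literals that $\tau$ makes true. Let $L_1(\tau)$ be the set of literals reachable in $D(F_2)$ from some $z$ for which a short clause contains three distinct literals $z,\neg y_1,\neg y_2$ with $y_1,y_2\in L_0(\tau)$. Put $L(\tau)=L_0(\tau)\cup L_1(\tau)$.

The clause in this definition forces $\gamma(z)\ge\gamma(y_1)+\gamma(y_2)$. Consequently:

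- For $y\in L(\tau)$, at most one short clause forces $\gamma(y)\ge\gamma(u)$ for some $u$ true under $\tau$.
- For $y\in L_1(\tau)$, one short clause forces $\gamma(y)\ge\gamma(u)+\gamma(u')$ for some $u,u'$ true under $\tau$.

This gives the following rule.

> $(*)$ Let $\tau_1,\dots,\tau_p$ fit the same $\alpha\in P$, where $p\le3$, and let $y_i\in L(\tau_i)$. Suppose that at most three short clauses force $\sum_i\gamma(y_i)\le1$. Then $p\le2$. If $p=2$, then $y_i\notin L_1(\tau_i)$ for both $i$.

Indeed, otherwise we could substitute the bounds above and obtain a forbidden triple, using at most six short clauses. Its inequality would hold for $\alpha$, because $\alpha\in P$. This contradicts (2).

**Claim 1.** *Let $\tau$ and $\tau'$ fit the same $\alpha\in P$. If $y\in L(\tau)$ and $\neg y\in L(\tau')$, then $\tau$ makes $y$ true and $\tau'$ makes $y$ false. In particular, the variable of $y$ lies in $B$.*

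We always have $\gamma(y)+\gamma(\neg y)=1$. By $(*)$, it follows that $y\in L_0(\tau)$ and $\neg y\in L_0(\tau')$. Hence $\tilde\alpha(y)$ and $\tilde\alpha(\neg y)$ are both at least $1/2$, so both equal $1/2$. As $\tilde\alpha$ strictly increases along arcs, the paths to $y$ and to $\neg y$ have length zero. This proves the claim.

Let $\mathcal T$ be the set of assignments to $B$ that fit some point of $P$. For $\tau\in\mathcal T$, Claim 1 with $\tau'=\tau$ shows that $L(\tau)$ has no complementary pair. Let $\sigma_\tau$ be the assignment that makes exactly the literals of $L(\tau)$ true. It extends $\tau$.

**Claim 2.** *For every $\tau\in\mathcal T$, there is a long clause $c_\tau$ in which all but at most two literals are false under $\sigma_\tau$.*

Suppose not. Then every clause of $F[\sigma_\tau]$ with at most two literals comes from a short clause.

We first show that $F[\sigma_\tau]$ has no clause with at most one literal. A binary clause of $F$ with a false literal is satisfied, because $L(\tau)$ is closed under the arcs of $D(F_2)$. Consider a short nonbinary clause with two false literals $\neg y_1,\neg y_2$. It forces $\gamma(y_1)+\gamma(y_2)\le1$, so $(*)$ gives $y_1,y_2\in L_0(\tau)$. Its other literals then lie in $L_1(\tau)$, and it is satisfied.

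Since $B$ is a refuting set, the binary clauses of $F[\sigma_\tau]$ must therefore be unsatisfiable. By Lemma 2, their digraph has a directed cycle. As $D(F_2)$ is acyclic, some arc $l\to l'$ of this cycle comes from a short nonbinary clause. That clause has a false literal $\neg y$ and forces

$$\gamma(l')\ge\gamma(l)+\gamma(y).$$

Follow the cycle, going around more than once if necessary, until three such arcs have been traversed. At most three short clauses then force $\gamma(y_1)+\gamma(y_2)+\gamma(y_3)\le1$ for some $y_1,y_2,y_3\in L(\tau)$. This contradicts $(*)$ and proves the claim.

**Consequences for the long clauses.** The clause $c_\tau$ has at least $2k+1$ false literals $\neg y$. Each has a bound $\gamma(y)\ge\gamma(u)$, where $u$ is one of the at most $k$ literals true under $\tau$. So three of them have the same $u$, which we call $u_\tau$. Hence there is a set $S_\tau$ of at most three short clauses such that

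$$S_\tau\cup\{c_\tau\}\text{ forces }\gamma(u_\tau)\le1/3. \tag{3}$$

Suppose $\tau$ and $\tau'$ fit the same point. Apart from at most four exceptions, a variable on which $c_\tau$ and $c_{\tau'}$ clash receives opposite values from $\sigma_\tau$ and $\sigma_{\tau'}$. By Claim 1, it then lies in $B$. Thus these two clauses clash on at most $k+4$ variables.

We are therefore done if

$$F_2\cup S_0\cup S_\tau\cup S_{\tau'}\cup\{c_\tau,c_{\tau'}\} \tag{4}$$

is not q-Horn for some $\tau,\tau'$, possibly equal, that fit a common point. Assume for a contradiction that all these formulas are q-Horn.

**The fixed point.** For $\alpha\in P$, let $Q(\alpha)$ be the set of assignments that fit $\alpha$. Let $\mathcal Q$ be the finite family of all these sets.

Let $Q\in\mathcal Q$ and $\tau,\tau'\in Q$. By (3), a center $\gamma$ of (4) has $\gamma(\neg u_\tau)\ge2/3$ and $\gamma(u_{\tau'})\le1/3$. So $D(F_2\cup S_0)$ has no path from $\neg u_\tau$ to $u_{\tau'}$. Lemma 1(b) now gives a point $\gamma_Q\in P$ with

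$$\gamma_Q(u_\tau)=0\qquad\text{for all }\tau\in Q.$$

For $\tau\in\mathcal T$, the set $P_\tau$ of points that $\tau$ fits is nonempty and closed. Define

$$\lambda_Q(\alpha)=\prod_{\tau\in\mathcal T\setminus Q}\mathrm{dist}(\alpha,P_\tau),
\qquad
f(\alpha)=\frac{\sum_{Q\in\mathcal Q}\lambda_Q(\alpha)\gamma_Q}{\sum_{Q\in\mathcal Q}\lambda_Q(\alpha)}.$$

We have $\lambda_Q(\alpha)>0$ exactly when $Q(\alpha)\subseteq Q$. So the denominator is positive, and $f$ is a continuous map from $P$ to $P$. By Brouwer's theorem, it has a fixed point $\alpha$.

Choose $\tau\in Q(\alpha)$. Every $Q$ with $\lambda_Q(\alpha)>0$ contains $\tau$. Hence $\alpha(u_\tau)=f(\alpha)(u_\tau)=0$, contradicting (2). ∎

**Lemma 13.** *Proposition 11 holds for reduced formulas $F$.*

*Proof.* Try every set $E$ of at most two long clauses that clash on at most $k+4$ variables. Let $F_E$ consist of $E$ and all short clauses. The *cost* of a path in $D(F_E)$ is the number of its arcs labeled by nonbinary clauses. Using shortest-path computations, look for a clause $c\in F_E$ with three literals $l$ that each have a simple path to $\neg l$ of cost at most $112k^3$. Give up if no $E$ yields one.

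Suppose $F$ has a refuting set of size at most $k$. Take $S$ and $E$ from Lemma 12. Lemma 1(a) gives a clause and three paths in $D(F_2\cup S\cup E)$, which we choose with the fewest arcs.

Each clause labels at most two arcs of such a path. To see this, suppose it labels $a_1\to a_1'$, $a_2\to a_2'$, and $a_3\to a_3'$, in this order. One of $a_2',a_3'$ differs from $\neg a_1$, so there is an arc from $a_1$ to it, which is a shortcut. Each path therefore has cost at most $2(54k^3+2)\le112k^3$, and we do not give up.

Once the search succeeds, let $H$ consist of $c$ and the labels of the three paths. Let $W$ consist of the variables on the paths, the variables of the short clauses of $H$, and the variables on which the clauses of $E$ clash. Every other variable occurs in $H$ with only one sign. Let $\rho$ make these literals false.

The formula $H[\rho]$ still contains the three paths, which start in $c$. So it is connected and, by Lemma 1(a), not q-Horn.

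Deleting the arcs with nonbinary labels splits the paths into $O(k^3)$ chains. Only $O(k^4)$ variables of $W$ lie outside these chains, and we cover them by one-literal chains. ∎

*Proof of Proposition 11.* We first reduce $J$, and then lift the obstruction back.

**Reduction.** Maintain a map $\mu$ from the literals of $J$ to literals and constants that commutes with negation. Initially it is the identity. To form $\mu(J)$, substitute in every clause, delete the clauses that contain $1$ or a complementary pair, and delete all occurrences of $0$. Apply the following rules as long as possible.

1. If $\mu(J)$ has an empty clause, report unsatisfiability.
2. If it has a clause $\{l\}$, compose $\mu$ with the substitution $l\mapsto1$.
3. Suppose its binary clauses have a directed cycle. If the cycle contains a complementary pair, report unsatisfiability. Otherwise, compose $\mu$ with the substitution that sends all literals of the cycle to one of them.

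Every model of $J$ gives $l$ and $\mu(l)$ the same value, so the reports are correct. Each substitution removes a variable. If no report is made, we end with a reduced formula $F=\mu(J)$.

**Refuting sets are preserved.** Let $B$ be a refuting set of $J$, and let $B^*$ be the set of variables in its image. Let $\sigma^*$ assign at least $B^*$, and put $\sigma=\sigma^*\circ\mu$. Then $\sigma$ assigns all of $B$, so $J[\sigma]$ is plainly unsatisfiable.

The image of a clause of $J[\sigma]$ either contains a complementary pair or is a clause of $F[\sigma^*]$ with at most as many literals. Substitution preserves unsatisfiability, and a clause with at most one literal cannot acquire a complementary pair. Hence $F[\sigma^*]$ is plainly unsatisfiable, and $B^*$ is a refuting set of $F$.

**Lifting.** Run Lemma 13 on $F$, and give up if it does. Otherwise it returns $H^*$, $\rho^*$, and chains. Let $W$ be the set of variables $x$ of $J$ for which $\mu(x)$ is a literal over $\mathrm{var}(H^*[\rho^*])$. Define two sets of clauses of $J$:

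- $H_1$ consists of the clauses whose images form $H^*$.
- $H_2$ consists of the clauses whose images labeled an arc of a cycle over $W$ in an application of rule 3.

Assign the variables of $H_1\cup H_2$ outside $W$ by $\rho=\rho^*\circ\mu$. In a clause of $H_1$, each literal outside $W$ is mapped to $0$ or to a literal that $\rho^*$ makes false. In a clause of $H_2$, each such literal is mapped to $0$. Thus $\rho$ satisfies none of these clauses.

Suppose $\alpha$ is a center of $(H_1\cup H_2)[\rho]$. Let $\mu_i$ be the map after $i$ steps. We show by induction that $\alpha(l)=\alpha(\mu_i(l))$ for every literal $l$ over $W$.

Only an application of rule 3 to a cycle over $W$ affects these literals. Each arc $a\to b$ of such a cycle comes from a clause of $H_2$ with literals $l,l'$ over $W$ such that $\mu_i(l)=\neg a$ and $\mu_i(l')=b$. Therefore

$$\alpha(a)=\alpha(\neg l)\le\alpha(l')=\alpha(b).$$

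So $\alpha$ is constant on the cycle, which completes the induction.

It follows from the inequalities for $H_1[\rho]$ that $\alpha$ is a center of $H^*[\rho^*]$, a contradiction. Hence some component of $(H_1\cup H_2)[\rho]$ is not q-Horn. Let $H$ be its set of clauses.

Finally, in each chain of $F$, replace every literal $a$ by a list of all literals $l$ with $\mu(l)=a$. The results are chains of $J$, and they cover $W$. ∎

## 6 Witnesses of Increasing Rank

Fix a formula $F$ and a component backdoor tree $T$ of $F$ of depth at most $d$, where $d\ge1$. Every position of the game has the form $J=C[\sigma]$, where $C\subseteq F$ and $\sigma$ is the accumulated assignment. The assignment $\sigma$ satisfies no clause of $C$.

**Definition 14.** Let $t$ be a variable node of $T$. A pair $(H,t)$ is a *witness of rank $j$* at $J=C[\sigma]$ if $H\subseteq C\cap C_t$, the assignments $\sigma$ and $\tau_t$ agree on their common variables, and $H[\sigma\cup\tau_t]$ is connected and has depth at least $j$.

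By Lemma 4, no witness has rank greater than $d$. A witness at one position is also a witness, of the same rank, at every earlier position. Indeed, undoing assignments that satisfy no clause of $H$ preserves connectivity and does not decrease depth.

We find witnesses by *descending* $T$. At the current node $t$, we maintain a set $Y\subseteq C\cap C_t$ such that $\tau_t$ agrees with $\sigma$ and $Y[\sigma\cup\tau_t]$ is connected and not q-Horn.

At a component node, we move to the child that contains $Y$. At a variable node whose variable is assigned by $\sigma$, we follow $\sigma$. At any other variable node, called a *query*, we either stop, or choose a value and a subset of $Y$ that maintain the invariant.

A descent meets at most $d$ queries. It cannot reach a leaf, since restrictions of q-Horn formulas are q-Horn.

**Lemma 15.** *Let $H$ and $\rho$ belong to a chain obstruction in $J$. Then $(H,t)$ is a witness of rank $1$ at $J$ for some node $t$ whose variable lies on one of the chains.*

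*Proof.* Descend with $Y=H$. Stop at a query whose variable occurs in $H[\sigma\cup\rho]$. At other queries, follow $\rho$ if it assigns the variable, and choose arbitrarily otherwise.

Throughout, $H[\sigma\cup\rho]$ is a restriction of $H[\sigma\cup\tau_t]$ with the same clauses. So the invariant holds, and the descent must stop. ∎

For the rest of this section and the next, put

$$M=2^{d+2},\qquad N=(2dM^2)^d,\qquad N'=2^dN.$$

**Lemma 16.** *Let $H_1,\dots,H_N\subseteq C$. Suppose the formulas $H_a[\sigma]$ are connected, pairwise variable-disjoint, and of depth at least $j\ge1$. From $J$ and these sets, we can compute in polynomial time a variable $z\in\mathrm{var}(J)$ and $M$ subsets of $C$ with the following property. The union of some two of them forms a witness of rank $j+1$ at $J$ together with a node whose variable is $z$.*

*Proof.* In this proof, adjacency and occurrences of variables refer to $J$.

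Choose a *terminal* clause $r_a\in H_a$ for every $a$. The terminals are distinct. By greedy deletion, compute an inclusion-minimal connected set $K$ of clauses that contains them all. Let $\Gamma$ be its adjacency graph. By minimality, if $c\in K$ is not a terminal, then $\Gamma-c$ is disconnected and each of its components contains a terminal.

**Rays and arms.** Let $X\subseteq K$ and $c\in X$, where $X-c$ is nonempty and connected. We define the *ray* of $c$. If $c$ is a terminal, its ray is the single clause $c$. Otherwise, choose a component $\Gamma_c$ of $\Gamma-c$ that is disjoint from $X$. The ray is then a path from $c$ through $\Gamma_c$ to a terminal. If the ray ends in $r_a$, its union with $H_a$ is the *arm* of $c$.

The set $\Gamma_c$ is a component of $\Gamma-X$ whose only neighbor is $c$. So, for a fixed $X$, different rays are disjoint and end in different terminals. Moreover, a variable that occurs in a ray beyond its first clause occurs in no other ray.

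**A frequent variable suffices.** Suppose a variable $z$ occurs in at least $M$ clauses of $K$. Let $X$ consist of $M$ of them. We output $z$ and the $M$ arms.

Descend with $Y$ equal to the union of the arms, and stop if $z$ is queried. At a query $x\ne z$, discard the arm whose set $H_a$ contains $x$, and the arm whose ray contains $x$ beyond its first clause, if they exist. In the remaining arms, $x$ occurs only in first clauses. Choose a value of $x$ that satisfies at most half of these first clauses, and discard the arms of the satisfied ones.

The arms that remain are connected, are joined through $z$, and have untouched sets $H_a$. So the invariant holds. If there were $m$ arms before the query, there are at least $(m-2)/2$ afterwards. Thus $m+2$ at most halves, and after $d$ queries it is still at least $(M+2)/2^d>4$.

The descent therefore stops at a node $t$ with $\mathrm{var}(t)=z$, with at least two arms remaining. Under $\sigma\cup\tau_t$, their union is connected and contains two variable-disjoint formulas of depth at least $j$. By Lemma 5, it has depth at least $j+1$.

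**A frequent variable exists.** Suppose that every variable occurs in fewer than $M$ clauses of $K$.

First assume that some clause $c_0$ has $dM+1$ neighbors in $\Gamma$. Let $X$ consist of $c_0$ and these neighbors. Descend with $Y$ consisting of $c_0$ and the arms of the neighbors. At a query $x$, choose a value that does not satisfy $c_0$, and discard every arm that contains $x$.

This discards at most $M-1$ arms because of their rays, and at most one because of its set $H_a$. The other arms are untouched and remain adjacent to $c_0$. At least one arm survives all queries. So the descent reaches a leaf, a contradiction.

Hence $\Gamma$ has maximum degree at most $dM$. We descend once more, maintaining a connected subgraph $\Gamma'$ and a set $I$ of indices with $r_a\in\Gamma'$ for all $a\in I$. Initially $\Gamma'=\Gamma$ and $I=\{1,\dots,N\}$. The set $Y$ is the union of $\Gamma'$ and the sets $H_a$ with $a\in I$.

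At a query $x$, choose any value. Remove from $I$ the index whose set $H_a$ contains $x$, if there is one. Remove from $\Gamma'$ the fewer than $M$ clauses that contain $x$. At most $dM^2$ components remain. Keep one that contains the most terminals with indices in $I$, and restrict $I$ accordingly.

If $|I|\ge2$, the new index set has size at least

$$\frac{|I|-1}{dM^2}\ge\frac{|I|}{2dM^2}.$$

By the choice of $N$, it stays nonempty through $d$ queries. Again the descent reaches a leaf, a contradiction. ∎

**Lemma 17.** *Let $(H_1,t_1),\dots,(H_{N'},t_{N'})$ be witnesses of rank $j\ge1$ at $J$, with distinct nodes. From $J$ and the sets $H_a$ alone, we can compute in time $2^{O(N')}\|J\|^{O(1)}$ a list of $2^{O(N')}$ pairs $(z,H)$ with $z\in\mathrm{var}(J)$. For one of these pairs, $(H,t)$ is a witness of rank $j+1$ at $J$ for some $t$ with $\mathrm{var}(t)=z$.*

*Proof.* The list has two kinds of entries.

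- Whenever $H_a[\sigma]$ and $H_b[\sigma]$ share a variable, for $a\ne b$, choose one such variable $z$ and list $(z,H_a\cup H_b)$.
- For every choice of $N$ indices whose formulas $H_a[\sigma]$ are pairwise variable-disjoint, run the algorithm of Lemma 16. List its variable together with each union of two of its sets.

Give each node $t_a$ the binary string of the values chosen on the path to it. These strings have length less than $d$, so some $N$ of the nodes have the same string. If their formulas $H_a[\sigma]$ are pairwise variable-disjoint, then Lemma 16 applies and we are done.

Otherwise, two of these formulas, with indices $a$ and $b$, share a variable. Let $z$ be the variable listed for them, and let $s$ be the lowest common ancestor of $t_a$ and $t_b$. As the two nodes are distinct variable nodes with equal strings, $s$ is a component node, and they lie below different children of $s$.

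Hence $\tau_s$ assigns every variable common to $H_a$ and $H_b$. In particular, $z=\mathrm{var}(t)$ for an ancestor $t$ of $s$. The formulas $H_a[\sigma\cup\tau_t]$ and $H_b[\sigma\cup\tau_t]$ are connected and both contain $z$, so their union is connected. By Lemma 4, each still has depth at least $j$ after applying $\tau_s$. Lemma 5 shows that their union has depth at least $j+1$. ∎

## 7 Winning Strategies and Algorithms

For a given $d\ge1$, we define a splitter-algorithm by nested *phases*. A phase ends with a set of clauses, its *result*, which is stored in the state.

**A 1-phase** lasts one round. Apply Proposition 11 to the current position with $k=2^d$. Reject if it reports unsatisfiability, and make no offer if it gives up. Otherwise, offer each chain of the obstruction, with its set $H$ as the result.

**A $(j+1)$-phase** stores its starting position $J_0$ and runs $N'$ consecutive $j$-phases. It then plays one more round. If the current position has no variables, it is an empty clause and is rejected. Otherwise, compute the list of Lemma 17 from $J_0$ and the $N'$ results. For each pair $(z,H)$, make an offer with result $H$. Its chain is $(z)$ if $z$ occurs in the current position, and an arbitrary one-literal chain otherwise.

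The algorithm runs one $(d+1)$-phase and makes no offers afterwards. On states that violate the hypotheses of Lemma 17, it skips any entry whose construction fails. In every state, its rejections are correct and its offers are chains. A $j$-phase lasts at most $(N'+1)^{j-1}$ rounds.

**Lemma 18.** *Let $F$ be unsatisfiable with a tree $T$ of depth at most $d$, and suppose a $j$-phase starts at position $J_0$. The splitter can ensure one of the following outcomes:*

1. *She wins during the phase.*
2. *The phase ends at a position $J'$ with a result $H$ such that $(H,t)$ is a witness of rank $j$ at $J_0$, for a node $t$ with $\mathrm{var}(t)\in\mathrm{var}(J_0)\setminus\mathrm{var}(J')$.*

*Proof.* Let $j=1$. By Lemmas 4 and 7, the position $J_0$ has a refuting set of size at most $2^d$. So the algorithm either rejects or finds a chain obstruction. In the latter case, the splitter takes $t$ from Lemma 15 and chooses $\mathrm{var}(t)$ on a chain that contains it. The connector must assign this variable.

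For a $(j+1)$-phase, the splitter applies the induction hypothesis in each of the $N'$ subphases. Unless she wins, this gives $N'$ witnesses of rank $j$, all of which are witnesses at $J_0$. The variable of each of their nodes is present at the start of its subphase and absent from then on. So the nodes are distinct.

Lemma 17 gives a listed pair $(z,H)$ that forms a witness of rank $j+1$ with a node whose variable is $z$. The splitter chooses the corresponding offer. After this round, $z$ does not occur in the position. ∎

**Theorem 19.** *There is a deterministic algorithm that, given $F$ and $d\ge1$, in time $2^{2^{O(d^3)}}\|F\|^{O(1)}$ does one of the following:*

1. *It returns a satisfying assignment of $F$.*
2. *It correctly reports that $F$ is unsatisfiable.*
3. *It correctly reports that $\mathrm{depth}(F)>d$.*

*Proof.* Suppose first that $F$ is unsatisfiable and has depth at most $d$. There is no witness of rank $d+1$. So, by Lemma 18, the splitter wins within

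$$r=(N'+1)^d=2^{O(d^3)}$$

rounds. The number of offers per call is $b=2^{O(N')}=2^{2^{O(d^2)}}$. A state stores $O(dN')$ formulas, and each call takes time $2^{O(N')}\|F\|^{O(1)}$.

The inequality $x^r\le r!\,e^x$, applied to $x=\ln(16n)$, gives $(\log_2n+4)^r\le 16\cdot2^r\,r!\,n$. Hence the procedure of Lemma 9 runs within the stated time on every input. It succeeds only on unsatisfiable formulas, and it succeeds on all those of depth at most $d$.

Run this procedure on $F$. If it succeeds, report unsatisfiability. Otherwise, assign the variables one at a time. Set the next variable to $0$ if the procedure does not succeed on the resulting formula, and to $1$ otherwise.

If $\mathrm{depth}(F)\le d$, then by Lemma 4 the procedure decides satisfiability exactly on every formula tested, and we obtain a model. So we return the final assignment if it is a model, and otherwise report $\mathrm{depth}(F)>d$. ∎

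Running this algorithm for $d=1,2,\dots$ proves Main Result 1.

## 8 Backdoor Treewidth

The *primal graph* $G$ of $F$ has the variables as vertices, with two variables adjacent if they occur in a common clause. The *torso* of a set $X$ is obtained from $G[X]$ by making $N_G(L)$ a clique for every component $L$ of $G-X$. The *backdoor treewidth* into a class is the least treewidth of the torso of a backdoor into that class [11].

Thus $\mathrm{hyb}(F)\le k$ means that there is a set $X$ whose torso has treewidth at most $k$ and for which

$$\mathrm{depth}(F[\tau])\le k\qquad\text{for every }\tau\colon X\to\{0,1\}.$$

We reduce this parameter to depth. A vertex set $U$ is *$(q,k)$-unbreakable* if, whenever we delete at most $k$ vertices and divide the remaining components into two groups, one group contains at most $q$ vertices of $U$.

**Theorem 20** (Cygan et al. [6]). *There are a computable function $q$ and an FPT algorithm that, given a connected graph and a parameter $k$, computes a rooted tree decomposition with the following properties. It has polynomially many nodes, adjacent bags share at most $q(k)$ vertices, and every bag is $(q(k),k)$-unbreakable in the graph.*

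We may assume that $F$ is connected, since passing to a component does not increase $\mathrm{hyb}$. Apply Theorem 20 to $G$ with parameter $k+1$, and put $q=q(k+1)\ge1$.

**Lemma 21.** *Let the torso of $X$ have treewidth at most $k$, and let $U$ be a bag. Then $|U|\le3q+k+1$, or some component $L$ of $G-X$ satisfies $|N_G(L)|\le k+1$ and $|U\setminus L|\le q+k+1$.*

*Proof.* Take a tree decomposition of the torso of width at most $k$. For each component $L$ of $G-X$, the clique $N_G(L)$ lies in some bag. Attach to that bag a leaf with bag $L\cup N_G(L)$. This gives a tree decomposition of $G$ in which adjacent bags share at most $k+1$ vertices.

Direct each tree edge away from a side that contains at most $q$ vertices of $U$, not counting the shared vertices. Some node has no outgoing edge. If it is the leaf of a component $L$, the second alternative holds.

Otherwise its bag $S$ has size at most $k+1$, and every component of $G-S$ has at most $q$ vertices of $U$. If $|U\setminus S|>3q$, collect components until they first contain more than $q$ vertices of $U$. The others then also contain more than $q$, contradicting unbreakability. ∎

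For a node $s$ of the decomposition from Theorem 20, let $U_s$ be its bag. Let $Z_s$ be the intersection of $U_s$ with the parent's bag, and let $Z_s=\emptyset$ at the root. Let $I_s$ be the set of variables outside $Z_s$ that occur in bags of the subtree of $s$. Assign every clause to a bag containing its variables, and let $F_s$ consist of the clauses assigned within the subtree of $s$.

For a clause $c$ over $Z_s$, define

$$F_s^c=\{e\setminus c : e\in F_s,\text{ and every literal of }e\text{ over }Z_s\text{ lies in }c\}.$$

This formula can only gain clauses when $c$ grows. Let $\Pi_s$ be the set of inclusion-minimal clauses $c$ for which $F_s^c$ is unsatisfiable. Then $|\Pi_s|\le3^q$, and $F$ is unsatisfiable exactly when the set $\Pi_s$ at the root contains the empty clause.

Let $R_s$ consist of the clauses assigned to $s$ and the sets $\Pi_{s'}$ of its children. This is a formula over $U_s$. Define $R_s^c$ in the same way as $F_s^c$. It is a restriction of $R_s$.

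**Lemma 22.** *For every clause $c$ over $Z_s$, the formulas $F_s^c$ and $R_s^c$ are equisatisfiable.*

*Proof.* Fix an assignment $\beta$ to $U_s\setminus Z_s$. For a child $s'$, let $c'$ consist of the literals over $Z_{s'}$ that lie in $c$ or are false under $\beta$.

The clauses of $F_s^c[\beta]$ that come from $F_{s'}$ form $F_{s'}^{c'}$. They are unsatisfiable exactly when $c'$ contains a member of $\Pi_{s'}$. This happens exactly when $\beta$ falsifies a clause of $R_s^c$ that comes from $\Pi_{s'}$.

The sets $I_{s'}$ of different children are disjoint. Hence $\beta$ extends to a model of $F_s^c$ if and only if it satisfies $R_s^c$. ∎

**Lemma 23.** *If $\mathrm{hyb}(F)\le k$, then $\mathrm{depth}(R_s)\le(2k+4)q+k+1$ for every node $s$.*

*Proof.* We give each clause $c\in R_s$ a *support* $\hat c\subseteq F$. A clause assigned to $s$ is its own support. For $c\in\Pi_{s'}$, take the clauses of $F_{s'}$ that correspond to a minimally unsatisfiable subset of $F_{s'}^c$. Such a support has three properties.

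1. Its literals over $U_s$ are exactly those of $c$, by minimality of $c$. Its other variables lie in $I_{s'}$.
2. It is connected through variables of $I_{s'}$, because minimally unsatisfiable formulas are connected.
3. The clause $c$ can be derived from it by resolution on variables of $I_{s'}$. Indeed, restoring the deleted literals in a resolution refutation gives a derivation of some $c'\subseteq c$ with $F_{s'}^{c'}$ unsatisfiable, and minimality gives $c'=c$.

For $Y\subseteq R_s$, let $\hat Y$ be the union of the supports of its clauses.

**Claim.** *If $\sigma$ assigns only variables of $U_s$ and satisfies no clause of $Y$, then $\mathrm{depth}(Y[\sigma])\le q\cdot\mathrm{depth}(\hat Y[\sigma])$.*

We use induction on $j=\mathrm{depth}(\hat Y[\sigma])$. By Lemma 4, we may treat the components of $Y[\sigma]$ separately, so assume that it is connected. By properties 1 and 2, the formula $\hat Y[\sigma]$ is connected too.

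If $j=0$, then $\hat Y[\sigma]$ has a center. Centers are preserved by resolution, so property 3 shows that it is also a center of $Y[\sigma]$.

If $j>0$, choose a variable $x$ for which both formulas $\hat Y[\sigma][x=\epsilon]$ have depth at most $j-1$. If $x\in U_s$, branch on $x$ and apply induction to the clauses that are not satisfied.

Otherwise $x\in I_{s'}$ for a child $s'$. Branch on the at most $q$ variables of $Z_{s'}$. Every clause from $\Pi_{s'}$ is now satisfied or empty, and empty clauses are components of depth zero. The supports of the other remaining clauses do not contain $x$. So, under the new assignment, they form a restriction of $\hat Y[\sigma][x=0]$, and induction applies. This proves the claim.

Now let $X$ certify that $\mathrm{hyb}(F)\le k$, and apply Lemma 21 to $U_s$. If $|U_s|\le3q+k+1$, branch on all of $U_s$. Otherwise, take the component $L$. Branch on $U_s\setminus L$, and on $Z_{s'}$ for each of the at most $k+1$ children with $I_{s'}\cap N_G(L)\ne\emptyset$. This uses at most $(k+2)q+k+1$ variables.

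Let $\sigma$ be any resulting assignment, and let $Y$ be the set of clauses of $R_s$ that are neither satisfied nor emptied. Each $c\in Y$ has an unassigned variable, which lies in $L$. If $c\in\Pi_{s'}$, it follows that $I_{s'}$ avoids $N_G(L)$. By property 2, all variables of $\hat c$ in $I_{s'}$ then lie in $L$.

Thus $\sigma$ assigns every variable of $X$ that occurs in $\hat Y$. So $\hat Y[\sigma]$ is a restriction of $F[\tau]$ for some $\tau\colon X\to\{0,1\}$, and has depth at most $k$. By the claim, $Y[\sigma]$ has depth at most $qk$. Adding the initial branching proves the bound. ∎

**Theorem 24.** *There is an FPT algorithm that, given $F$ and a parameter $k$, either decides whether $F$ is satisfiable or correctly reports that $\mathrm{hyb}(F)>k$.*

*Proof.* Compute the sets $\Pi_s$ from the leaves upwards. By Lemma 22, it suffices at each node to decide the at most $3^q$ formulas $R_s^c$. Use Theorem 19 with the bound from Lemma 23.

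If some call reports that this bound is exceeded, then $\mathrm{hyb}(F)>k$ by Lemmas 4 and 23. Otherwise all sets $\Pi_s$ are computed correctly, and the set at the root decides $F$. ∎

Trying $k=1,2,\dots$ proves Main Result 2.

## 9 Comparison with other Approaches

A parameter $p$ *dominates* a parameter $p'$ if $p$ is bounded on every class of formulas on which $p'$ is bounded. It does so *strictly* if the converse fails.

Let $\mathcal S$ be the class of formulas each of whose components is Horn, dual Horn, or Krom. It contains the heterogeneous [13] and scattered [12] unions of these three classes.

**Proposition 25.** *Let $\mathcal C\subseteq\mathcal S$. The parameter $\mathrm{hyb}$ strictly dominates backdoor size, backdoor depth, and backdoor treewidth into $\mathcal C$, as well as deletion backdoor size into q-Horn.*

*Proof.* Every formula in $\mathcal S$ is q-Horn. Taking $X=\emptyset$ gives $\mathrm{hyb}(F)\le\mathrm{depth}(F)$. Taking $X$ to be a backdoor into q-Horn shows that $\mathrm{hyb}(F)$ is at most the backdoor treewidth into q-Horn. Depth is at most size, and a deletion backdoor is a backdoor. This proves domination.

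For strictness, take $n$ variable-disjoint copies of the formula consisting of all eight clauses on three variables. Add one clause with $n$ positive and $n$ negative literals on new variables. The resulting formula has depth $1$ into q-Horn.

Every backdoor or deletion backdoor into q-Horn meets all $n$ copies. The long clause needs at least $n-1$ falsifying assignments to enter $\mathcal S$. So the depth into $\mathcal C$ is at least $n-1$, and the torso of every backdoor into $\mathcal C$ contains a clique of size $n-1$. ∎

The number of leaves of a backdoor tree is domination equivalent to backdoor size (see [9]). Proposition 25 therefore covers seven of the eight families of parameters compared in [9]. We make no claim about the eighth, backdoor size into bounded incidence treewidth [16].

It remains to show that the backdoor itself cannot be found. Karthik, Laekhanukit, and Manurangsi [18] proved the following, stated there for Dominating Set. Unless FPT = W[1], for no computable function $g$ can an FPT algorithm distinguish set families with a hitting set of size at most $d$ from those with no hitting set of size at most $g(d)$. Our reduction uses the same idea as the hardness proofs in [13, 15].

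**Proposition 26.** *Unless FPT = W[1], for no computable function $g$ can an FPT algorithm distinguish $\mathrm{depth}(F)\le d$ from $\mathrm{depth}(F)>g(d)$.*

*Proof.* Let $S_1,\dots,S_m$ be nonempty subsets of a universe $V$. Replacing each element by three copies, we may assume that $|S_i|\ge3$. Let $F$ consist of the positive clauses $S_i$ and the clause $c=\{\neg x:x\in V\}$. We show that $\mathrm{depth}(F)$ is the size of a smallest hitting set.

An assignment to a hitting set either satisfies $c$ or satisfies every $S_i$. The remaining formula is dual Horn in the first case and Horn in the second. This gives the upper bound.

Conversely, descend any component backdoor tree, always choosing the value $1$ and the component that contains $c$. As long as some $S_i$ is not hit, it lies in the same component as $c$ and clashes with it on at least three variables. These two clauses have no center, since adding their inequalities would give $3\le2$. So the variables assigned before reaching a leaf form a hitting set. ∎

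## 10 Conclusion

We have shown that SAT is fixed-parameter tractable parameterized by backdoor depth into q-Horn, and by a common generalization of this parameter and backdoor treewidth. This holds although the depth cannot be approximated in FPT time unless FPT = W[1].

Section 6 uses only that the base class is closed under restrictions. The arguments of Sections 4, 6, and 7 therefore apply to any such class for which a bounded number of chains covering an obstruction can be found in unsatisfiable formulas of bounded depth.

Several questions remain open. Can the dependence on depth be reduced to $2^{d^{O(1)}}$, even for Horn? Can the dependence on the formula size be made linear for q-Horn? Finally, does an analogue of Proposition 11 hold for every restriction-closed class on which unit propagation detects unsatisfiability?
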